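\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Uq}{\mathrm{U}_q}
\newcommand{\Qq}{\mathrm{Q}_q}
\newcommand{\kk}{\Bbbk}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\hH}{\widehat{\mathsf{H}}}
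\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cot@}{\mathbin{\square}}
\newcommand{\cotimes}{\mathbin{\square}}
\newcommand{\dq}{\mathrm{det}}
\newcommand{\dg}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\BAR}{Bar}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sdim}{sdim}
\allowdisplaybreaks[1]

\begin{document}

\title{The fundamental theorems of invariant theory for the quantum queer supergroup at an arbitrary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang and Wang proved that, over $\mathbb{C}(q)$, the $\Uq(\mathfrak{q}_n)$-invariants in a quantization $\cO_{r,s}$ of $\mathrm{Sym}(V^{\oplus r}\oplus V^{*\oplus s})$ are generated by contractions. We decide when this is true for an arbitrary nonzero element $q$ of a field of characteristic different from $2$. If $e$ denotes the quantum characteristic of $q^4$, the contractions generate the invariants of the quantum queer supergroup if and only if $\min(r,s)\leqslant n$ or $n<e$. In all these cases we also prove the second fundamental theorem. In the remaining cases we find the exact degree in which a new invariant first appears. In particular, the first fundamental theorem holds for the supergroup $\mathrm{Q}(n)$ in odd characteristic $p$, for all $r$ and $s$, precisely when $p>n$.
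\bigskip

\noindent\textit{MSC(2020):} 17B37, 16T20, 20G42, 13A50.
\bigskip

\noindent\textit{Keywords:} Quantum queer supergroup; Invariant theory; Roots of unity; Regularity.
\end{abstract}

\section{Introduction}

For a group acting on a vector space $V$, the first fundamental theorem (FFT) of invariant theory gives generators for the invariants in $\mathrm{Sym}(V^{\oplus r}\oplus V^{*\oplus s})$, and the second fundamental theorem (SFT) gives the relations. For the general linear group the answer does not depend on the base field: the generators are the contractions, and the relations are minors \cite{DP76}. The analogous statement for the quantum general linear group holds at every value of the parameter \cite{GLR00}. A formulation by braided tensor products at a generic parameter was given in \cite{LZZ11} and extended to $\Uq(\mathfrak{gl}_{m|n})$ in \cite{Zhang20}.

For the queer Lie superalgebra $\mathfrak{q}_n$ over $\mathbb{C}$, the FFT is due to Sergeev \cite{Sergeev01}. The relations form the isomeric determinantal ideal studied in \cite{NSS21,LS21}. For Olshanski's quantization $\Uq(\mathfrak{q}_n)$ \cite{Olshanski92}, tensor versions of the FFT over $\mathbb{C}(q)$ can be found in \cite{Olshanski92,BGJKW16,BDK20,Savage22}. Chang and Wang \cite{CW22} constructed a braided tensor product $\cO_{r,s}$ quantizing the symmetric superalgebra, and proved over $\mathbb{C}(q)$ that its invariants are generated by contractions $x_{i\alpha}$. They added parity-shifted copies of $V$ and $V^*$ in \cite{CW23}. An SFT over $\mathbb{C}(q)$ is announced in \cite{CW22} as the subject of a sequel, which we have not seen. Their proof of the FFT rests on the multiplicity free Howe decomposition \cite{CW20}, which in general breaks down at roots of unity and in positive characteristic.

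For supergroups the theorem itself can fail there. Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO22} showed that the FFT for $\mathrm{GL}(m|n)$, $mn\neq0$, in odd characteristic $p$ requires $p>m+n$. They left open whether this condition is sufficient.

In this paper we settle the corresponding question, in both directions, for the queer supergroup and its quantization. Let $q$ be a nonzero element of a field $\kk$ of characteristic different from $2$. Let $e$ be the least positive integer such that
$$1+q^4+q^8+\cdots+q^{4(e-1)}=0,$$
with $e=\infty$ if there is none. We take invariants under the quantum supergroup $\Qq(n)$, that is, under the coaction of its coordinate Hopf superalgebra. Over $\mathbb{C}(q)$ these are the $\Uq(\mathfrak{q}_n)$-invariants, and for $q=1$ they are the invariants of the algebraic supergroup $\mathrm{Q}(n)$. Our main result, Theorem~\ref{thm:FFT}, is that
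$$\text{the $x_{i\alpha}$ generate }(\cO_{r,s})^{\Qq(n)}\quad\Longleftrightarrow\quad \min(r,s)\leqslant n\ \text{ or }\ n<e.$$
Otherwise a new invariant first appears in degree $e(n+1)-\binom e2$. Whenever the FFT holds, we present the invariant superalgebra by quadratic relations and one family of relations of degree $\binom{n+2}{2}$ (Theorem~\ref{thm:SFT}). We also determine when the Hecke--Clifford superalgebra acts faithfully on $V^{\otimes d}$, and when it gives the whole centralizer for every $d$ (Corollary~\ref{cor:SW}).

The proof compares two bounds. Suppose that the FFT first fails for $N>n$ copies of $V$. A geometric argument on the Grassmannian, of dimension $n(N-n)$, shows that an obstruction must occur in degree at most $\sum_{i\leqslant N}\min(i,n)$. On the other hand, the obstruction is a representation of $\Qq(N)$ whose weights have only positive coordinates. Such a representation has degree at least $\sum_{i\leqslant N}\min(i,e)$. For $n<e$ the two bounds are incompatible.

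Several ingredients are adapted from earlier work. The upper bound uses the Kempf--Lascoux--Weyman technique \cite{Weyman03}, whose connection with supergeometry was developed in \cite{SS24}. We compute induction by passing to the even subgroup, as is customary for $\mathrm{Q}(n)$ (see \cite{Brundan06}). Here this takes extra work, because our parabolic is only a quotient coalgebra. The lower bound is a quantum form of the $p$-strictness of highest weights found by Brundan and Kleshchev \cite{BK03}. The idea that an unexpected relation forces an unexpected invariant comes from \cite{CEKO22}.

Section~\ref{sec:queer} defines the supergroup and its invariants over $\kk$. Section~\ref{sec:ind} develops parabolic induction, and Section~\ref{sec:weights} proves the lower bound. We study the determinantal ideals in Section~\ref{sec:det} and deduce the fundamental theorems in Section~\ref{sec:FFT}.

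\section{Quantum queer supergroups and their invariants}\label{sec:queer}

We keep $\kk$, $q$ and $e\geqslant2$ as above, and put
$$\xi=q-q^{-1},\qquad [a]=1+q^4+\cdots+q^{4(a-1)},\qquad \beta(m,N)=\sum_{i=1}^N\min(i,m).$$
For $a\geqslant1$ we have $[a]=0$ if and only if $e$ is finite and divides $a$. We view $\kk$ as an algebra over $\cZ=\mathbb{Z}[\frac12,v^{\pm1}]$ by $v\mapsto q$. The \emph{generic case} is $\kk=\mathbb{C}(v)$, $q=v$. The kernel over $\kk$ of a matrix with entries in $\cZ$ has at least the generic dimension, a fact we call \emph{semicontinuity}. Koszul signs and summation signs are suppressed in Sweedler's notation. The degree $d$ part of a graded space $M$ is written $M\dg d$.

Let $I_{N|N}=\{\pm1,\ldots,\pm N\}$, where the parity $|a|$ is odd exactly for $a<0$, and let $\varphi(a,b)=(-1)^{|b|}(\delta_{a,b}+\delta_{a,-b})$. We use Olshanski's solution of the Yang--Baxter equation
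$$S=\sum_{a,b}q^{\varphi(a,b)}E_{aa}\otimes E_{bb}+\xi\sum_{a<b}(-1)^{|a|}(E_{ba}+E_{-b,-a})\otimes E_{ab},$$
and its submatrix $R$ with positive indices. Their sizes are determined by the context. Following \cite[Lemma~3.2]{CW22}, let $\sA_{r,s}$ be the superalgebra generated by the entries of $T_+=\sum E_{ia}\otimes t_{ia}$, where $1\leqslant i\leqslant r$ and $a\in I_{s|s}$, subject to $R^{12}T_+^1T_+^2=T_+^2T_+^1S^{12}$. Explicitly,
\begin{equation}\label{eq:rel}
\begin{aligned}
&q^{\delta_{ij}}t_{ia}t_{jb}-(-1)^{|a||b|}q^{\varphi(a,b)}t_{jb}t_{ia}\\
&\qquad=\xi(\delta_{a<b}-\delta_{j<i})t_{ja}t_{ib}+(-1)^{|b|}\xi\,\delta_{-a<b}\,t_{j,-a}t_{i,-b}.
\end{aligned}
\end{equation}
For $a>0$ write $u_{ia}=t_{ia}$ and $\theta_{ia}=t_{i,-a}$. These have degree $1$, \emph{row weight} $\varepsilon_i$ and \emph{column weight} $\varepsilon_a$. Let $\fn$ be the ideal generated by the odd elements $\theta_{ia}$. The symbol $\gr$ always refers to the $\fn$-adic filtration. The quotient $\sA^0_{r,s}=\sA_{r,s}/\fn$ is the usual algebra of quantum matrices.

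Order the generators by decreasing row index, and within row $i$ by $\theta_{i1}<\cdots<\theta_{is}<u_{i1}<\cdots<u_{is}$. An \emph{ordered monomial} is a weakly increasing word with no repeated odd letter.

\begin{lemma}\label{lem:PBW}
\begin{enumerate}
\item The ordered monomials form a basis of $\sA_{r,s}$, over $\cZ$ as well as over $\kk$, and $\sA_{r,s}$ is a Koszul algebra.
\item The ordered monomials in the $\theta_{ia}$ form a basis of $\gr\sA_{r,s}$ as a right $\sA^0_{r,s}$-module.
\item For $n\leqslant s$, let $\sA'\cong\sA_{r,s-n}$ be generated by the last $s-n$ columns. Then multiplication $\sA_{r,n}\otimes\sA'\to\sA_{r,s}$ is bijective, and so is its associated graded map.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i<j$, \eqref{eq:rel} rewrites $t_{ia}t_{jb}$ in terms of words beginning in row $j$. Within one row it gives
\begin{gather*}
qu_au_b=u_bu_a+\xi\theta_a\theta_b\quad\text{and}\quad\theta_a\theta_b=-q\theta_b\theta_a\qquad(a>b),\\
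qu_a\theta_b=q^{-\delta_{ab}}\theta_bu_a-\xi\delta_{b<a}\theta_au_b,\qquad (q+q^{-1})\theta_a^2=\xi\theta_a^2=0.
\end{gather*}
Since $2$ is invertible, $\theta_a^2=0$. So every unordered word of length two is a combination of lexicographically smaller words, and the ordered monomials span over $\cZ$. Their number in each degree is the generic dimension \cite[Proposition~3.6.4]{BDK20}. Hence they are a basis over $\cZ$, and then over $\kk$. Koszulity follows from Priddy's criterion \cite{Priddy70}.

With $U=(u_{ia})$ and $\Theta=(\theta_{ia})$, the relations \eqref{eq:rel} with $a>0>b$ read
\begin{equation}\label{eq:mixed}
R^{12}U^1\Theta^2=\Theta^2U^1(R^{21})^{-1}.
\end{equation}
They move all odd letters to the left, and the relations with $a,b<0$ put these letters in order. Thus the monomials in (2) span. If $a$ belongs to one of the first $n$ columns and $b$ to a later one, \eqref{eq:rel} rewrites $t_{jb}t_{ia}$ in terms of words with the columns in the opposite order and with at least as many odd letters. Thus both maps in (3) are onto. Comparing dimensions finishes the proof.
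\end{proof}

By Lemma~\ref{lem:PBW}, $\sA_{r,s}$ is the specialization of a $\cZ$-lattice in the generic superalgebra. The following structures of \cite{CW20,CW22} preserve this lattice, so they exist over $\kk$. With $t_{-i,-a}=t_{ia}$, the full matrix $T$ satisfies $S^{12}T^1T^2=T^2T^1S^{12}$. There are coassociative homomorphisms $\Delta_n:\sA_{r,s}\to\sA_{r,n}\otimes\sA_{n,s}$ with
$$\Delta_n(u_{ia})=\sum_{b=1}^n(u_{ib}\otimes u_{ba}-\theta_{ib}\otimes\theta_{ba}),\qquad
\Delta_n(\theta_{ia})=\sum_{b=1}^n(u_{ib}\otimes\theta_{ba}+\theta_{ib}\otimes u_{ba}).$$
In particular $\sA_{N,N}$ is a bi-superalgebra and $\sA_{r,s}$ is a bicomodule. Dual to $\Uq(\mathfrak{q}_{N-1})\subset\Uq(\mathfrak{q}_N)$ is the \emph{restriction} $\sA_{N,N}\to\sA_{N-1,N-1}$. It is a map of bi-superalgebras sending $u_{NN}$ to $1$ and the other generators in the last row and column to $0$. It kills homogeneous elements whose row and column weights differ in the last coordinate. Finally, the part of $\sA_{r,s}$ with row weights $\nu$ satisfying $\nu_r=0$ is $\sA_{r-1,s}$, which is thus both a subalgebra and a quotient. The same holds for columns.

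Let $\dq\in\sA^0_{N,N}$ be the quantum determinant, which is central and grouplike. Then $\sG_N=\sA^0_{N,N}[\dq^{-1}]$ is the coordinate Hopf algebra of quantum $\mathrm{GL}_N$ \cite{PW91}. Let $\Sigma$ be the set of even elements of $\sA_{N,N}$ that are homogeneous for both weights and map to a power of $\dq$.

\begin{lemma}\label{lem:Hopf}
In $\gr\sA_{N,N}$ we have $\theta_{ia}\dq=q^2\dq\,\theta_{ia}$. The set $\Sigma$ is an Ore set of regular elements, $\sH_N=\sA_{N,N}[\Sigma^{-1}]$ is a Hopf superalgebra, and $\gr\sH_N=(\gr\sA_{N,N})[\dq^{-1}]$.
\end{lemma}
\begin{proof}
Iterating \eqref{eq:mixed} gives
$$U^1\cdots U^N\Theta^0=(R^{10}\cdots R^{N0})^{-1}\,\Theta^0U^1\cdots U^N\,(R^{0N}\cdots R^{01})^{-1}.$$
Apply this to the $q$-antisymmetric tensor in the factors $1,\ldots,N$. On it $U^1\cdots U^N$ acts by $\dq$, and each bracketed product acts by $q$. This proves the first claim. By Lemma~\ref{lem:PBW}(2), $\dq$ is regular in $\gr\sA_{N,N}$, so $\Sigma$ consists of regular elements.

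Let $\sigma\in\Sigma$. Since $\dq$ is normal, $\sigma$ kills each $\fn$-adic layer of the right module $\sA_{N,N}/\sigma\sA_{N,N}$. As $\fn$ is nilpotent, a power of $\sigma$ kills this module. This is the right Ore condition, and the left one is similar. Exactness of localization gives the formula for $\gr\sH_N$. The element $\Delta_N(\sigma)$ equals $\sigma\otimes\sigma$ modulo a nilpotent ideal, so the coproduct extends. Finally, the identity of $\sH_N$ is convolution invertible modulo the nilpotent ideal of maps with values in $\fn\sH_N$. Hence it is convolution invertible.
\end{proof}

We regard $\sH_N$ as the coordinate superalgebra of the \emph{quantum queer supergroup} $\Qq(N)$. Comodules are left supercomodules unless stated otherwise. An $\sH_N$-comodule restricts to $\sG_N$, so it has weights in $\mathbb{Z}^N$, and its set of weights is stable under permutations. The \emph{degree} of a weight is the sum of its coordinates. We call a comodule \emph{positive} if all coordinates of all its weights are positive. By symmetry it suffices to check the last coordinate. We call it \emph{polynomial} if its coefficients lie in $\sA_{N,N}$.

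Let $\bar{\sA}_{s,n}$ be the opposite superalgebra of $\sA_{n,s}$, with generating matrix $\bar T$. The braided tensor product of \cite[Section~3]{CW22} is $\cO_{r,s}=\sA_{r,n}\otimes\bar{\sA}_{s,n}$ with the cross relation
\begin{equation}\label{eq:cross}
\bar T^1T_+^2=T_+^2(S^{-1})^{12}\bar T^1.
\end{equation}
It too is defined over $\cZ$, hence over $\kk$. If $\mathbb{T}$ is the generating matrix of $\sH_n$, then $T_+\mapsto T_+\mathbb{T}$, $\bar T\mapsto\mathbb{T}^{-1}\bar T$ makes $\cO_{r,s}$ a right $\sH_n$-comodule superalgebra. Indeed, \eqref{eq:cross} is preserved because $S^{12}\mathbb{T}^1\mathbb{T}^2=\mathbb{T}^2\mathbb{T}^1S^{12}$.

\begin{definition}
The \emph{invariant sub-superalgebra} $(\cO_{r,s})^{\Qq(n)}$ consists of the elements $z$ with coaction $z\otimes1$. The \emph{contractions} $x_{i\alpha}$, where $1\leqslant i\leqslant r$ and $\alpha\in I_{s|s}$, are the entries of $X=T_+\bar T$.
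\end{definition}

Identify $\cO_{r,s}$ with $\sA_{r,n}\otimes\sA_{n,s}$ as a vector space. By the antipode axiom the invariants are the cotensor product
\begin{equation}\label{eq:cotensor}
(\cO_{r,s})^{\Qq(n)}=\sA_{r,n}\cotimes_{\sA_{n,n}}\sA_{n,s}=\ker(\Delta_n\otimes1-1\otimes\Delta_n).
\end{equation}
In the generic case $\sA_{n,n}$ embeds in the dual of $\Uq(\mathfrak{q}_n)$, so the same formula describes the $\Uq(\mathfrak{q}_n)$-invariants of \cite{CW22}. We grade \eqref{eq:cotensor} by the degree of the first factor, so that $x_{i\alpha}$ has degree $1$.

Let $\sM_{r,s}$ be the superalgebra with generators $x_{i\alpha}$ and the relations
\begin{equation}\label{eq:XX}
R^{12}X^1X^2=X^2X^1S^{21}
\end{equation}
of \cite[Proposition~4.3]{CW22}. The next lemma refines \cite[Proposition~5.8]{CW22}.

\begin{lemma}\label{lem:twist}
Put $W_1=1$ and $W_d=W_{d-1}S^{1d}S^{2d}\cdots S^{d-1,d}$. The rule
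$$w(T_+^1\cdots T_+^d)=X^1\cdots X^dW_d$$
defines a linear isomorphism $w:\sA_{r,s}\to\sM_{r,s}$. Its composition with the natural homomorphism $\sM_{r,s}\to\cO_{r,s}$ is $\Delta_n$. Moreover, $w(Y\cdot\sA_{r,s}\dg1)=w(Y)\cdot\sM_{r,s}\dg1$ for every right subcomodule $Y\subseteq\sA_{r,s}\dg{d-1}$.
\end{lemma}
\begin{proof}
The rule defines a linear automorphism $w$ of the free superalgebra $F$ on the generators. The matrix entries of $S^{1d}\cdots S^{d-1,d}$ with respect to the last factor are the operators by which Olshanski's generators $L_{ab}$ act on the first $d-1$ factors. They are given by linear functionals on $\sA_{s,s}$. Hence $w(YF\dg1)=w(Y)F\dg1$ for each right subcomodule $Y\subseteq F\dg{d-1}$.

Let $P$ be the flip. The space $Y_2$ of quadratic relations of $\sA_{r,s}$ is spanned by the entries of $PR\,T_+^1T_+^2-T_+^1T_+^2PS$, and $w(Y_2)$ is the span of the relations \eqref{eq:XX}. By the Yang--Baxter equation,
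$$W_d=S^{d-1,d}\,W',\qquad W'=W_{d-2}\prod_{i=1}^{d-2}S^{id}S^{i,d-1},$$
and $W'$ commutes with $(PS)^{d-1,d}$. Hence $w(F\dg{d-2}Y_2)=F\dg{d-2}w(Y_2)$. By induction on $d$, $w$ carries the ideal generated by $Y_2$ onto the ideal generated by $w(Y_2)$. This proves the first and last assertions.

In $\cO_{r,s}$, \eqref{eq:cross} and $\bar T^1\bar T^2S^{12}=S^{12}\bar T^2\bar T^1$ give $X^2\bar T^1=\bar T^1X^2S^{12}$. By induction,
$$\Delta_n(T_+^1\cdots T_+^d)=T_+^1\cdots T_+^d\,\bar T^d\cdots\bar T^1=X^1\cdots X^dW_d.$$
For $d=2$ this shows that \eqref{eq:XX} holds in $\cO_{r,s}$, and in general it is the second assertion.
\end{proof}

So the FFT holds if and only if $\Delta_n$ maps $\sA_{r,s}$ onto \eqref{eq:cotensor}. The SFT asks for generators of its kernel.

\section{Parabolic induction}\label{sec:ind}

Fix $1\leqslant n\leqslant N$, and write $\sA=\sA_{N,N}$, $\sH=\sH_N$, $\sG=\sG_N$. A prime marks the corresponding object in rank $N-1$. For a right comodule $Y$ and a left comodule $M$ over a coalgebra $C$, the cobar complex $\Cob(Y,C,M)=Y\otimes C^{\otimes\bullet}\otimes M$ computes the derived functors $\Cotor^j_C(Y,M)$ of $Y\cotimes_CM$.

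We begin with the even quantum group. Let $\sB$ be the quotient of $\sG$ by the $u_{jb}$ with $b<j$, and let $\sP$ be its quotient by the $u_{jb}$ with $b\leqslant n<j$. For a finite-dimensional $\sB$-comodule $X$ put $H^j(X)=\Cotor^j_{\sB}(\sG,X)$. Besides transitivity of induction and the tensor identity, we use the following facts. They hold for every $\kk$ and $q$ by \cite[Sections~2--4]{Donkin96}; see also \cite{PW91,Donkin98}. The quantum group of \cite{Donkin96} is a twist of $\sG$ with the same underlying coalgebra \cite{AST91}.
\begin{enumerate}
\item[(G1)] If $\nu$ is dominant, then $H^j(\nu)=0$ for $j>0$, and $H^0(\nu)$ is polynomial when $\nu_N\geqslant0$. For every $\nu$, the character of $\sum_j(-1)^jH^j(\nu)$ is given by Weyl's formula.
\item[(G2)] $H^j(X)$ is finite-dimensional, and it vanishes for $j>\binom N2$.
\item[(G3)] Derived induction of a weight from $\sB$ to a standard parabolic is computed in the Levi factor. In particular, $H^j(X)=\Cotor^j_{\sP}(\sG,X)$ for a $\sP$-comodule $X$.
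\item[(G4)] If $\nu_i<\nu_{i+1}$, the derived induction of $\nu$ to the $i$-th minimal parabolic is a comodule $Z$ placed in degree $1$. Its weights are $\nu+c(\varepsilon_i-\varepsilon_{i+1})$ with $0<c<\nu_{i+1}-\nu_i$. Thus $H^j(\nu)=H^{j-1}(Z)$.
\end{enumerate}

Call a weight $\nu$ \emph{admissible} if $\nu_N\geqslant0$ and $\nu_i\geqslant i+1-N$ for all $i<N$. We write $X^{\circ}$ for the sum of the weight spaces of $X$ with $\nu_N=0$.

\begin{lemma}\label{lem:window}
Let $N\geqslant2$, and suppose that the weights of $X$ are admissible. Then all weights of $H^j(X)$ have $\nu_N\geqslant0$, and restriction induces isomorphisms $H^j(X)^\circ\to H'^j(X^\circ)$.
\end{lemma}
\begin{proof}
By long exact sequences it suffices to treat a single weight $\nu$. We use induction on $\sum\nu_i^2$. If $\nu$ is dominant, only $j=0$ occurs. Then $H^0(\nu)$ lies in $\sA^0_{N,N}$, and its weights have last coordinate at least $\nu_N$. If $\nu_N=0$, the space $H^0(\nu)^\circ$ lies in $\sA^0_{N-1,N-1}$, on which restriction is injective, and the dimensions agree by Weyl's formula.

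Otherwise take $i$ and $Z$ as in (G4). The weights of $Z$ have smaller norm, and their coordinates in positions $i$ and $i+1$ are at least $\nu_i+1$. So they are admissible, and the lemma holds for $Z$. If $i<N-1$, the isomorphism in (G4) is compatible with restriction, since it is computed in the same rank two Levi factor. The lemma follows for $\nu$. If $i=N-1$, then $\nu$ and all weights of $Z$ have positive last coordinate, and both sides vanish.
\end{proof}

The next statement is Grothendieck vanishing for the quantum Grassmannian. We deduce it from the facts above.

\begin{lemma}\label{lem:Groth}
For a $\sP$-comodule $X$, we have $H^j(X)=0$ for $j>n(N-n)$.
\end{lemma}
\begin{proof}
We first check that the cohomology of $\omega_N=(1-N,3-N,\ldots,N-1)$ is $\kk$, placed in degree $\binom N2$. For $0<j<N$, the cohomology of $(1-j,1,\ldots,1)$ is positive by Lemma~\ref{lem:window} and has degree less than $N$. So it vanishes, and $-j\varepsilon_1$ has no cohomology. Let $Y_j$ be the part with $\nu_1=0$ of the $j$-th quantum exterior power of the natural comodule. The quotient by $Y_j$ is $\varepsilon_1\otimes Y_{j-1}$. By the tensor identity and induction on $j$, the cohomology of $(-j\varepsilon_1)\otimes Y_j$ is $\kk$ in degree $j$. For $j=N-1$ this comodule is the weight $\omega_N-(0,\omega_{N-1})$. The claim follows from (G3) by induction on $N$.

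By (G3) again, $H^j(X)=H^{j+m}((\omega_n,\omega_{N-n})\otimes X)$ with $m=\binom n2+\binom{N-n}2$. Now apply (G2).
\end{proof}

We turn to the supergroup. Let $\fp$ be the span of the $u_{jb}$ and $\theta_{jb}$ with $b\leqslant n<j$, and let $\fp_0$ be its even part. Since $\fp$ is a coideal,
$$\sK=\sH/\fp\sH$$
is a coalgebra and a right $\sH$-module, with $\Delta(kh)=\Delta(k)\Delta(h)$. We use a right ideal because the two-sided ideal is too large in general: for instance, $u_{12}\theta_{21}=\theta_{21}u_{12}-\xi\theta_{22}u_{11}$.

By Lemma~\ref{lem:PBW}, $\fp\sA_{N,n}$ is the kernel of the projection $\sA_{N,n}\to\sA_{n,n}$, and multiplication gives a bijection
\begin{equation}\label{eq:Kpol}
\sA_{n,n}\otimes\sA_{N,N-n}\longrightarrow\sA/\fp\sA,
\end{equation}
where the second factor occupies the last $N-n$ columns. The same holds for $\gr\sA$, so $\gr(\sA/\fp\sA)=\gr\sA/\fp\gr\sA$. Localizing, we obtain
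$$\sC:=\gr\sK=\hH/\fp\hH,\qquad\text{where }\hH:=\gr\sH.$$
The parts of $\hH$ and $\sC$ of $\fn$-adic degree zero are $\sG$ and $\sP$. For $f$ of row weight $\mu$ and column weight $\nu$, put $\delta(f)=\sum_{i\leqslant n}(\nu_i-\mu_i)$. This grading is compatible with products and coproducts. It equals $1$ on $\fp$, and by \eqref{eq:Kpol},
\begin{equation}\label{eq:delta}
\delta\leqslant0\quad\text{on }\sK,\ \sC\text{ and }\sP.
\end{equation}

For a $\sK$-comodule $M$ define the complex of $\sH$-comodules
$$\cC_N(M)=\Cob(\sH,\sK,M).$$
We denote its cohomology by $\Ind^jM$, and put $\Ind=\Ind^0$. If $Y$ is an $\sH$-comodule, then $M\otimes Y$ is a $\sK$-comodule, and we have the \emph{tensor identity}
\begin{equation}\label{eq:tensor}
\cC_N(M)\otimes Y\cong\cC_N(M\otimes Y).
\end{equation}
It sends $h\otimes k^1\otimes\cdots\otimes k^i\otimes m\otimes y$ to $hy_{(-i-1)}\otimes k^1y_{(-i)}\otimes\cdots\otimes k^iy_{(-1)}\otimes m\otimes y_{(0)}$, and the antipode provides the inverse.

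Filter $\cC_N(M)$ by the total $\fn$-adic order of the factors $\sH$ and $\sK$. This filtration is finite on each term. The associated graded complex is $\Cob(\hH,\sC,M)$, where $M$ now carries its coaction of $\sP\subseteq\sC$.

\begin{proposition}\label{prop:compare}
There is a $\sP$-comodule $E^\flat$ with character $\prod_{b\leqslant n<j}(1+z_j/z_b)$ and supercharacter $\prod_{b\leqslant n<j}(1-z_j/z_b)$ such that the $i$-th cohomology of $\gr\cC_N(M)$ is $H^i(E^\flat\otimes M)$ for every finite-dimensional $M$. If $N>n$, this identification is compatible with restriction to rank $N-1$, which acts on $E^\flat$ as the projection onto $(E^\flat)^\circ\cong E'^\flat$.
\end{proposition}
\begin{proof}
Let $\Lambda=\bigoplus\Lambda^j$ be the space of coinvariants for the left coaction of $\sG$ on $\hH$, with its $\fn$-adic grading. It is a right subcomodule of $\hH$. By the fundamental theorem of Hopf modules, multiplication identifies both $\sG\otimes\Lambda$ and $\Lambda\otimes\sG$ with $\hH$. Thus $\Lambda\cong\hH\otimes_{\sG}\kk$ has a basis indexed by the ordered monomials in the $\theta_{ia}$, where $\theta_{ia}$ contributes the column weight $\varepsilon_a-\varepsilon_i$. In particular $\delta\leqslant j$ on $\Lambda^j$.

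Let $E^j$ be the part of $\Lambda^j$ with $\delta=j$. Then $E=\bigoplus E^j$ has a basis indexed by the ordered monomials in the odd generators of $\fp$. By \eqref{eq:delta}, the right coaction of $\sC$ maps $E^j$ into $E^j\otimes\sP$. Let $E^\flat$ be $E$ made into a left $\sP$-comodule by the antipode. It has the stated characters. The basis also shows that restriction acts on it as stated.

\textbf{Step 1.} \emph{The surjection of left $\sP$-comodules $\mu:\sP\otimes\Lambda=\hH/\fp_0\hH\to\sC$ splits, and $\sC\cong\sP^{\oplus2^c}$, where $c=N^2-n(N-n)$.}

Let $J=\fp_0\sG$, the kernel of $\sG\to\sP$. The right $\sG$-module $\hH/\fp_0\hH$ is finitely generated, and $\delta$ is bounded above on it. So it is killed by $J^m=\fp_0^m\sG$ for large $m$. Hence $\ker\mu$ and $\sC$ have finite $J$-adic filtrations. Their layers are Hopf modules over $\sP$, so they are direct sums of copies of $\sP$. Therefore $\ker\mu$ is an injective comodule and $\mu$ splits. Also $\sC$ is a direct sum of copies of $\sP$, whose number is the sum of the ranks of its layers.

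These layers are the localizations of the layers of $\gr(\sA/\fp\sA)$. The latter are finitely generated graded modules over $\sA^0_{N,N}/(\fp_0)$, an iterated skew polynomial ring in $c$ variables. Over this noetherian domain the rank of a graded module is the value at $z=1$ of its Hilbert series times $(1-z)^c$. By \eqref{eq:Kpol}, the Hilbert series of the layers add up to $(1+z)^c/(1-z)^c$. So the ranks add up to $2^c$.

\textbf{Step 2.} We construct a finite chain $\hH=F^0\supseteq F^1\supseteq\cdots$ of graded right ideals that are $(\sG,\sC)$-subbicomodules, with $F^j$ in $\fn$-adic degrees at least $j$. Given $F^j$, let $Y_j$ be its part of degree $j$, a right $\sP$-comodule. The coaction followed by the projection onto $Y_j$ gives a bicomodule map
$$\phi_j:F^j\longrightarrow Y_j\cotimes_{\sP}\sC,$$
which is bijective in degree $j$. It is right $\hH$-linear for the diagonal action on the target, where $\hH$ acts on $Y_j$ through $\sG$. We put $F^{j+1}=\ker\phi_j$.

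For $y\in Y_j$ and $\lambda\in\Lambda$ we have $\phi_j(y\lambda)=y_{(0)}\otimes\mu(y_{(1)}\otimes\lambda)$. So the image of $\phi_j$ contains the image of $Y_j\cotimes_{\sP}\mu$. Since $\mu$ splits, $\phi_j$ is onto.

\textbf{Step 3.} \emph{We have $Y_j=E^j\sG$.} As a Hopf module over $\sG$, $Y_j$ equals $\tilde E^j\sG$ with $\tilde E^j=Y_j\cap\Lambda$. The coaction maps $E^j$ into $E^j\otimes\sP$, so $\phi_0,\ldots,\phi_{j-1}$ successively kill $E^j$. Thus $E^j\subseteq\tilde E^j$. Taking left $\sG$-coinvariants is exact on Hopf modules, so Steps 1 and 2 give
$$2^{N^2}=\dim\Lambda=\sum_j\dim(\tilde E^j\cotimes_{\sP}\sC)=2^c\sum_j\dim\tilde E^j.$$
Since $\dim E=2^{n(N-n)}$, we conclude that $\tilde E^j=E^j$.

\textbf{Step 4.} Filter the inclusion $\Cob(E\sG,\sP,M)\subseteq\Cob(\hH,\sC,M)$ by the $F^j$. On the layers it becomes
$$\Cob(Y_j,\sP,M)\longrightarrow\Cob(Y_j\cotimes_{\sP}\sC,\sC,M).$$
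This is a section of the map induced by $\sC\to\sP$. That map is a quasi-isomorphism by Shapiro's lemma, because $\sC$ is an injective left $\sP$-comodule. Hence the inclusion is a quasi-isomorphism. Finally, with $\mathcal{S}$ the antipode of $\sP$, the formula
$$\eta h\otimes k^1\otimes\cdots\otimes k^i\otimes m\longmapsto h\otimes\mathcal{S}(\eta_{(i)})k^1\otimes\cdots\otimes\mathcal{S}(\eta_{(1)})k^i\otimes\eta_{(0)}\otimes m$$
for $\eta\in E$ and $h\in\sG$ identifies $\Cob(E\sG,\sP,M)$ with $\Cob(\sG,\sP,E^\flat\otimes M)$. Both this formula and the inclusion commute with restriction.
\end{proof}

The natural map $\sA_{n,n}\to\sK$ is a map of coalgebras. So every $\sA_{n,n}$-comodule is a $\sK$-comodule, for every $N\geqslant n$.

\begin{corollary}\label{cor:ind}
Let $M$ be a finite-dimensional $\sK$-comodule of degree $d$.
\begin{enumerate}
\item $\Ind^jM$ is finite-dimensional of degree $d$, and it vanishes for $j>n(N-n)$.
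\item Let $N>n$, and let $M$ be a positive $\sA_{n,n}$-comodule. Then all weights of $\Ind^jM$ have $\nu_N\geqslant0$, and restriction $\cC_N(M)^\circ\to\cC_{N-1}(M)$ is a quasi-isomorphism.
\item Let $N>n=1$, and let $(a,\ldots,a)$ be the only weight of $M$. Then $\Ind^jM$ has no other weight, and $\sum_j(-1)^j\sdim\Ind^jM=N\sdim M$ in $\mathbb{Z}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each assertion passes from $\gr\cC_N(M)$ to $\cC_N(M)$ through the spectral sequence of the filtration, which preserves weights and parity. So (1) follows from Lemma~\ref{lem:Groth}. In (2), the weights of $E^\flat\otimes M$ satisfy $\nu_i\geqslant1-(N-n)$ for $i\leqslant n$ and $\nu_i\geqslant0$ for $i>n$. They are admissible, and Lemma~\ref{lem:window} applies.

In (3), Lemma~\ref{lem:window} shows that $H^j(E^\flat\otimes\dq)$ is positive. It has degree $N$, so its only possible weight is $(1,\ldots,1)$. Twisting by $\dq^{a-1}$ gives the first claim. In Weyl's formula the supercharacter of $E^\flat$ cancels the denominator $\prod_{j>1}(1-z_j/z_1)$. Thus each of the $N$ cosets of $\mathfrak{S}_{N-1}$ in $\mathfrak{S}_N$ contributes $\sdim M$.
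\end{proof}

\section{Highest weights}\label{sec:weights}

In this section we take $n=1<N$. In $\sA_{1,1}$ we have $\theta u=q^2u\theta$ and $\theta^2=0$. For $a\geqslant1$ the coalgebra $\sA_{1,1}\dg a=\sH_1\dg a$ has basis $u^a,u^{a-1}\theta$, and
\begin{equation}\label{eq:rank1}
\Delta(u^a)=u^a\otimes u^a-[a]\,u^{a-1}\theta\otimes u^{a-1}\theta.
\end{equation}
Its dual is therefore generated by an odd element $\kappa$ with $\kappa^2=\pm[a]$.

Let $\sK^a$ be the part of $\sK$ whose row and column weights both have first coordinate $a$. By \eqref{eq:delta} it is a subcoalgebra.

\begin{lemma}\label{lem:Levi}
For $a\geqslant1$ there is an isomorphism of filtered coalgebras $\sA_{1,1}\dg a\otimes\sH_{N-1}\cong\sK^a$, where $\sH_{N-1}$ accounts for the weight coordinates $2,\ldots,N$.
\end{lemma}
\begin{proof}
Let $\sA''\cong\sA_{N-1,N-1}$ be generated by the rows and columns $2,\ldots,N$, with determinant $\dq''$ and coproduct $\Delta''$. By \eqref{eq:Kpol}, the relevant part of $\sA/\fp\sA$ is the right $\sA''$-module $\sA_{1,1}\dg a\otimes\sA''$.

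Laplace expansion along the first column gives $\dq\equiv u_{11}\dq''$ modulo $\fp_0\sA^0_{N,N}$. By Lemma~\ref{lem:Hopf}, $\dq$ and $\dq''$ commute with $\gr\sA''$ by the same rule. So right multiplication by $\dq$ acts on this part of $\gr(\sA/\fp\sA)$ by $x\otimes y\mapsto xu_{11}\otimes y\,\dq''$. Multiplication by $u_{11}$ is bijective from $\sA_{1,1}\dg a$ to $\sA_{1,1}\dg{a+1}$. Passing to the direct limit, we see that $\gr\sK^a$ is the localization of $\sA_{1,1}\dg a\otimes\gr\sA''$ at $\dq''$.

Hence the Ore set of $\sA''$ acts invertibly on $\sK^a$. We obtain a filtered map $\sA_{1,1}\dg a\otimes\sH_{N-1}\to\sK^a$ that is bijective on $\gr$. By \eqref{eq:delta}, $\Delta(ky)=\Delta(k)\Delta''(y)$ for $k\in\sK^a$ and $y\in\sA''$. This identity extends to $y\in\sH_{N-1}$, so the map preserves coproducts.
\end{proof}

Let $L$ be a nonzero finite-dimensional $\sH_N$-comodule, and let $a$ be the largest first coordinate of a weight of $L$. By \eqref{eq:delta}, the sum $L^{\mathrm{top}}$ of the weight spaces with $\nu_1=a$ is a quotient $\sK$-comodule of $L$, with coefficients in $\sK^a$. For $q=1$, the first assertion below is contained in \cite{BK03}.

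\begin{proposition}\label{prop:strict}
Let $\lambda$ be the lexicographically largest weight of $L$. If $\lambda_i=\lambda_{i+1}>0$, then $[\lambda_i]=0$. Consequently, if $\lambda_\ell>0$, then $\lambda_{\ell+1-i}\geqslant\min(i,e)$ for $1\leqslant i\leqslant\ell$. In particular, for every $N\geqslant1$, a nonzero positive $\sH_N$-comodule of degree $d$ satisfies $d\geqslant\beta(e,N)$.
\end{proposition}
\begin{proof}
By symmetry $\lambda$ is dominant, so only the first assertion needs proof. If $i>1$, apply induction on $N$ to the $\sH_{N-1}$-comodule $L^{\mathrm{top}}$. Let $i=1$ and $a=\lambda_1=\lambda_2$. No coordinate of a weight of $L$ exceeds $a$. So the weight space $L_\lambda$ is a subcomodule for the restriction to $\sH_2$. We may thus assume that $N=2$ and that $(a,a)$ is the only weight of $L$.

By Lemma~\ref{lem:Levi}, $L=L^{\mathrm{top}}$ carries anticommuting operators $\kappa_1,\kappa_2$ with $\kappa_j^2=\pm[a]$. They are given by odd functionals on $\sH_2$ that vanish on $\fn^3\sH_2$, and hence by parity on $\fn^2\sH_2$. The odd part of $\sH_2/\fn^2\sH_2$ is $\sG_2\Lambda^1$. The images in it of the coefficients of $L$ span a $\sG_2$-subbicomodule with only the weight $(a,a)$ on each side. Both coactions on this subbicomodule are therefore given by $\dq^a$. So it lies in $\dq^a$ times the space of right coinvariants of $\Lambda^1$.

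The space $\Lambda^1$ has the entries of $U^{-1}\Theta$ as a basis, and $\sG_2$ coacts on it by conjugation. The natural comodule has only scalar endomorphisms, so the coinvariants form a line. Hence $\kappa_1$ and $\kappa_2$ are scalar multiples of one operator. They then commute as well as anticommute, so $\kappa_1\kappa_2=0$. This forces $[a]=0$.
\end{proof}

\section{Determinantal ideals}\label{sec:det}

Fix $s$, and for $n\geqslant0$ put
$$I^n_N=\ker\left(\Delta_n:\sA_{N,s}\to\sA_{N,n}\otimes\sA_{n,s}\right).$$
This is an ideal and a subbicomodule, and $I_N^0$ is the augmentation ideal. We have $I^n_N\subseteq I^{n-1}_N$ and $(I^n_N)^\circ=I^n_{N-1}$. The counit shows that $I^n_N=0$ for $N\leqslant n$. Hence $I^{n-1}_n$ is positive.

For $N\geqslant n$, the map $\Delta_n$ is a weight component of the coaction $\Delta_N$. It follows that
\begin{equation}\label{eq:largest}
\parbox{0.8\textwidth}{$I^n_N$ is the largest left subcomodule of $\sA_{N,s}$ all of whose weights have more than $n$ nonzero coordinates.}
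\end{equation}
In the generic case we have the Howe decomposition \cite{CW20}. After an extension of scalars, $\sA_{r,s}$ is a multiplicity free direct sum of simple bicomodules $\sA_{r,s}^\lambda$, indexed by the strict partitions with $\ell(\lambda)\leqslant\min(r,s)$. The character of $\sA^\lambda_{r,s}$ is $2^{-\ell(\lambda)}Q_\lambda(y)Q_\lambda(z)$, where $Q_\lambda$ is Schur's $Q$-function. By \eqref{eq:largest},
\begin{equation}\label{eq:generic}
I^n_r=\bigoplus_{\ell(\lambda)>n}\sA^\lambda_{r,s}\qquad\text{in the generic case.}
\end{equation}

Let $Z$ be a complex of nonnegatively graded right $\sA_{N,s}$-modules. Its derived tensor product with $\kk$ is computed by the bar complex $\BAR Z$, which has terms $Z\otimes(I_N^0)^{\otimes p}$. Only finitely many $p$ contribute in each internal degree. Define the \emph{regularity}
$$\reg_NZ=\sup\{d+j\mid H^j(\BAR Z)\dg d\neq0\}.$$
For a module $M$ this is the supremum of $d-p$ over the nonzero spaces $\Tor_p(M,\kk)\dg d$. We need three properties.
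\begin{enumerate}
\item[(R1)] The cone of a map $Y\to Z$ has regularity at most $\max(\reg_NY-1,\reg_NZ)$.
\item[(R2)] If $H^j(Z)$ is the highest nonzero cohomology, it is generated in degrees at most $\reg_NZ-j$.
\item[(R3)] If $M$ is an $\sA_{n,s}$-module, regarded as an $\sA_{N,s}$-module by projection, then $\reg_NM\leqslant\reg_nM$.
\end{enumerate}
Property (R1) follows from the long exact sequence, and (R2) from $H^j(\BAR Z)=H^j(Z)\otimes_{\sA_{N,s}}\kk$. For (R3), Lemma~\ref{lem:PBW} shows that $\sA_{N,s}$ is a free left module over the Koszul subalgebra generated by the last $N-n$ rows. Tensoring it with $\kk$ over this subalgebra gives $\sA_{n,s}$. So $\Tor_p^{\sA_{N,s}}(\sA_{n,s},\kk)$ lies in degree $p$, and the change of rings spectral sequence gives (R3).

\begin{proposition}\label{prop:key}
Let $1\leqslant n<e$ and $N\geqslant n$. Then $\Delta_n$ induces an exact sequence
$$0\longrightarrow I^n_N\longrightarrow I^{n-1}_N\longrightarrow\Ind I^{n-1}_n\longrightarrow0.$$
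Moreover, $\Ind^jI^{n-1}_n=0$ for $j>0$, and $\reg_NI^n_N\leqslant\beta(n,N)+1$.
\end{proposition}
\begin{proof}
The last inequality holds for $n=0$ by Koszulity. We use induction on $n$, and so assume that $\reg_NI^{n-1}_N\leqslant\beta(n-1,N)+1$ for all $N\geqslant n$. Put $M=I^{n-1}_n$. By (R3),
$$\reg_NM\leqslant\beta(n-1,n)+1=\beta(n,n).$$

The action $M\otimes\sA_{N,s}\to M$ is $\sK$-colinear, because the map $\sA_{N,n}\to\sK$ factors through the projection onto $\sA_{n,n}$. By \eqref{eq:tensor}, $\cC_N(M)$ is thus a complex of right $\sA_{N,s}$-modules, and
$$\BAR\cC_N(M)\cong\cC_N(\BAR M).$$
The $j$-th cohomology of the right side is filtered by subquotients of the spaces $\Ind^{j+p}\Tor_p^{\sA_{N,s}}(M,\kk)$. Corollary~\ref{cor:ind}(1) therefore gives
$$\reg_N\cC_N(M)\leqslant\beta(n,n)+n(N-n)=\beta(n,N).$$

By coassociativity, $\Delta_n$ maps $I^{n-1}_N$ into $\sA_{N,n}\cotimes_{\sA_{n,n}}M\subseteq\Ind M$. This defines a map of complexes $I^{n-1}_N\to\cC_N(M)$ that is $\sA_{N,s}$-linear and $\sH_N$-colinear. Let $Z_N$ be its cone. Then $H^{-1}(Z_N)=I^n_N$, the space $H^0(Z_N)$ is the cokernel of $I^{n-1}_N\to\Ind M$, and $H^j(Z_N)=\Ind^jM$ for $j>0$. By (R1),
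\begin{equation}\label{eq:regZ}
\reg_NZ_N\leqslant\beta(n,N).
\end{equation}

We prove by induction on $N$ that $H^j(Z_N)=0$ for $j\geqslant0$. For $N=n$ this is clear, since $\sK=\sH$. Let $N>n$. As $M$ is positive, Corollary~\ref{cor:ind}(2) shows that the weights of $H^j(Z_N)$ have $\nu_N\geqslant0$, and that $H^j(Z_N)^\circ\cong H^j(Z_{N-1})$. So $H^j(Z_N)$ is positive for every $j\geqslant0$. By Proposition~\ref{prop:strict} and the hypothesis $n<e$, it lies in degrees at least
\begin{equation}\label{eq:gap}
\beta(e,N)\geqslant\beta(n,N)+(N-n)>\beta(n,N).
\end{equation}
Suppose that one of these spaces is nonzero. By Corollary~\ref{cor:ind}(1) there is a highest one. By (R2) and \eqref{eq:regZ} it is generated in degrees at most $\beta(n,N)$, which contradicts \eqref{eq:gap}.

Thus $Z_N$ is quasi-isomorphic to $I^n_N$ placed in cohomological degree $-1$. Now \eqref{eq:regZ} gives $\reg_NI^n_N\leqslant\beta(n,N)+1$.
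\end{proof}

Next we show that the lower bound of Proposition~\ref{prop:strict} is attained inside $\sA_{N,N}$, whatever $e$ is.

\begin{lemma}\label{lem:poly}
Every simple positive $\sH_N$-comodule $L$ is polynomial.
\end{lemma}
\begin{proof}
This is clear for $N=1$. For $N>1$ take $n=1$, and let $M$ be a simple quotient of $L^{\mathrm{top}}$ over $\sK^a=\sA_{1,1}\dg a\otimes\sH_{N-1}$. Its socle over $\sH_{N-1}$ is stable under $\kappa$, so $M$ is semisimple over $\sH_{N-1}$. By induction its coefficients lie in $\sA_{1,1}\dg a\otimes\sA''$. Up to parity, $M$ therefore embeds in this coalgebra, which by \eqref{eq:delta} is a $\sK$-subcomodule of the tensor product $\sA_{1,1}\dg a\otimes\sA_{N,N}$. By Frobenius reciprocity and \eqref{eq:tensor}, $L$ embeds up to parity in $\Ind(\sA_{1,1}\dg a)\otimes\sA_{N,N}$. Since $e\geqslant2$, Proposition~\ref{prop:key} applies with $n=s=1$. It shows that $\Ind(\sA_{1,1}\dg a)$ is polynomial.
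\end{proof}

\begin{proposition}\label{prop:initial}
If $r,s>n$, the lowest degree of a nonzero element of $I^n_r$ is $\beta(e,n+1)$.
\end{proposition}
\begin{proof}
The lower bound follows from \eqref{eq:largest} and Proposition~\ref{prop:strict}. To attain it we may assume that $r=s=N=n+1$. If $N\leqslant e$, then $\beta(e,N)$ is the size of the partition $(N,\ldots,2,1)$, and we use \eqref{eq:generic} and semicontinuity. Suppose that $N>e$.

For every $m\geqslant1$ there is an $\sH_m$-comodule $D_m$ with the single weight $(e,\ldots,e)$ and nonzero superdimension. By \eqref{eq:rank1} we can take $D_1=\kk u^e$. For $m>1$, Lemma~\ref{lem:Levi} makes $D_1\otimes D_{m-1}$ a $\sK$-comodule. By Corollary~\ref{cor:ind}(3), one of the comodules $\Ind^j(D_1\otimes D_{m-1})$ will serve as $D_m$.

Let $Y$ be the largest left subcomodule of $\sA_{N,N}\dg{\binom e2}$ in which all coordinates of all weights are less than $e$. It is defined by the vanishing of certain weight components of $\Delta_N$, so it is the kernel of a matrix over $\cZ$. The generic kernel contains $\sA_{N,N}^{(e-1,\ldots,1)}$. Hence $Y\neq0$ by semicontinuity.

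The comodule $D_N\otimes Y^*$ is positive of degree $Ne-\binom e2=\beta(e,N)$. By Lemma~\ref{lem:poly}, any of its composition factors embeds in $\sA_{N,N}$ up to parity. By \eqref{eq:largest} the image lies in $I^{N-1}_N$.
\end{proof}

\section{The Fundamental Theorems}\label{sec:FFT}

We can now prove the main result. Its generic case is \cite[Theorem~5.10]{CW22}.

\begin{theorem}[FFT for $\Qq(n)$]\label{thm:FFT}
Let $\kk$ be a field of characteristic different from $2$, let $q\in\kk^\times$, and let $r,s,n\geqslant1$. The contractions $x_{i\alpha}$ generate $(\cO_{r,s})^{\Qq(n)}$ if and only if
$$\min(r,s)\leqslant n\qquad\text{or}\qquad n<e.$$
If $e\leqslant n<\min(r,s)$, the lowest degree of an invariant outside the sub-superalgebra that they generate is $e(n+1)-\binom e2$.
\end{theorem}
\begin{proof}
Write $B^n_r=\sA_{r,n}\cotimes_{\sA_{n,n}}\sA_{n,s}$. By \eqref{eq:cotensor} and Lemma~\ref{lem:twist}, we have to study the cokernel of $\Delta_n:\sA_{r,s}\to B^n_r$.

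\textbf{Case 1:} $\min(r,s)\leqslant n$. The map $\sA_{n,s}\to\sA_{n,n}\cotimes_{\sA_{n,n}}\sA_{n,s}$ is bijective. For $r\leqslant n$, our map is its part with row weights supported on the first $r$ coordinates, so it is bijective too. The case $s\leqslant n$ is symmetric.

\textbf{Case 2:} $n<e$ and $n<r$. We use induction on $n$, starting from $B^0_r=\kk$. Projecting both factors gives a map $\pi:B^n_r\to B^{n-1}_r$ with $\pi\Delta_n=\Delta_{n-1}$. Let $f\in B^n_r$. After subtracting an element of $\Delta_n(\sA_{r,s})$, we may assume that $\pi(f)=0$. Projecting the equation $(1\otimes\Delta_n)f=(\Delta_n\otimes1)f$ gives
$$(1\otimes\Delta_{n-1})f=(\Delta_n\otimes1)\pi(f)=0.$$
Hence $f$ lies in $\sA_{r,n}\cotimes_{\sA_{n,n}}I^{n-1}_n\subseteq\Ind I^{n-1}_n$, where $N=r$. By Proposition~\ref{prop:key}, $f\in\Delta_n(I^{n-1}_r)$.

\textbf{Case 3:} $e\leqslant n<\min(r,s)$. Put $d_0=\beta(e,n+1)=e(n+1)-\binom e2$, so that $d_0<\binom{n+2}2$. By \eqref{eq:generic}, the generic map $\Delta_n$ is injective in degree $d_0$. Semicontinuity, applied to \eqref{eq:cotensor}, gives $\dim B^n_r\dg{d_0}\geqslant\dim\sA_{r,s}\dg{d_0}$ over $\kk$. But over $\kk$ the map $\Delta_n$ has a kernel in degree $d_0$, by Proposition~\ref{prop:initial}. So it is not onto in that degree.

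Finally, let $\Gamma_N$ be the cokernel of $\sA_{N,s}\dg d\to B^n_N\dg d$. It is an $\sA_{N,N}$-comodule with $\Gamma_N^\circ=\Gamma_{N-1}$. If $\Gamma_r\neq0$, take the least $N$ with $\Gamma_N\neq0$. Then $N>n$ by Case 1, and $\Gamma_N$ is positive. So $d\geqslant\beta(e,N)\geqslant d_0$.
\end{proof}

For the relations, let $\rho=(n+1,n,\ldots,1)$, a partition of $D=\binom{n+2}2$. Let $\mathcal{D}\subseteq\sA_{r,s}\dg D$ be the span over $\kk$ of the specializations of those elements of the $\cZ$-lattice that lie in the generic component $\sA^\rho_{r,s}$. This space plays the role of the minors of size $n+1$. It is zero if $\min(r,s)\leqslant n$.

\begin{theorem}[SFT for $\Qq(n)$]\label{thm:SFT}
Suppose that $\min(r,s)\leqslant n$ or $n<e$. Then $(\cO_{r,s})^{\Qq(n)}$ is presented by the generators $x_{i\alpha}$, the quadratic relations \eqref{eq:XX}, and the relations $w(\mathcal{D})=0$ of degree $D$. We have $\dim\mathcal{D}=2^{-n-1}Q_\rho(1^r)Q_\rho(1^s)$, and the Hilbert series of $(\cO_{r,s})^{\Qq(n)}$ is
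$$\sum_{\lambda\ \mathrm{strict},\ \ell(\lambda)\leqslant n}2^{-\ell(\lambda)}Q_\lambda(1^r)Q_\lambda(1^s)\,z^{|\lambda|}.$$
\end{theorem}
\begin{proof}
In each degree, the rank of $\Delta_n$ over $\kk$ is at most its generic rank, and the dimension of $B^n_r$ is at least its generic dimension. By Theorem~\ref{thm:FFT}, $\Delta_n$ maps onto $B^n_r$. So both inequalities are equalities, and \eqref{eq:generic} gives the Hilbert series.

Since the rank does not drop, the matrix of $\Delta_n$ is equivalent to a diagonal matrix of ones and zeros over the local ring of $\cZ$ at $\ker(\cZ\to\kk)$. Its kernel therefore commutes with specialization. Thus $\mathcal{D}=I^n_r\dg D$, and this space has the stated dimension.

By Lemma~\ref{lem:twist}, it remains to show that $I^n_r$ is generated in degree $D$ as a right ideal. If $\min(r,s)\leqslant n$, it is zero. Otherwise $n<e$. Put $G_N=I^n_N\otimes_{\sA_{N,s}}\kk$. This is an $\sA_{N,N}$-comodule with $G_N^\circ=G_{N-1}$. Suppose that $G_r\dg d\neq0$, and take the least $N$ with $G_N\dg d\neq0$. Then $N>n$ and $G_N\dg d$ is positive. Propositions~\ref{prop:strict} and~\ref{prop:key}, together with (R2) and \eqref{eq:gap}, give
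$$\beta(n,N)+(N-n)\leqslant d\leqslant\beta(n,N)+1.$$
Hence $N=n+1$ and $d=\beta(n,n+1)+1=D$.
\end{proof}

Lastly we give the Schur--Weyl form of these results. Let $V=\kk^{n|n}$ be the natural right $\sH_n$-comodule. The Hecke--Clifford superalgebra $\mathrm{HC}_d(q)$ has a basis $\{T_\sigma c^\epsilon\mid\sigma\in\mathfrak{S}_d,\ \epsilon\in\{0,1\}^d\}$. It acts on $V^{\otimes d}$ through the operators $(PS)^{i,i+1}$ and the odd automorphisms of the factors \cite{Olshanski92}.

\begin{corollary}\label{cor:SW}
The map $\mathrm{HC}_d(q)\to\End_{\Qq(n)}(V^{\otimes d})$ is injective if and only if $d<\beta(e,n+1)$. It is surjective for all $d$ if and only if $n<e$. If $n\geqslant e$, surjectivity first fails at $d=\beta(e,n+1)$.
\end{corollary}
\begin{proof}
Take $r=s=d$, and call an element \emph{multilinear} if both of its outer weights are $(1^d)$. By Lemma~\ref{lem:PBW}, the part of $\sA_{d,n}$ of row weight $(1^d)$ is $V^{\otimes d}$, and the part of $\sA_{n,d}$ of column weight $(1^d)$ is its linear dual. So the multilinear part of $B^n_d$ is $\End_{\Qq(n)}(V^{\otimes d})$. For $N\geqslant n$, the projection $B^N_d\to B^n_d$ restricts endomorphisms from $(\kk^{N|N})^{\otimes d}$ to $V^{\otimes d}$.

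Let $N\geqslant\max(n,d)$. Then $B^N_d\cong\sA_{d,d}$, whose multilinear part has dimension $2^dd!$. The algebra $\mathrm{HC}_d(q)$ acts faithfully in rank $N$, since the images of $v_1\otimes\cdots\otimes v_d$ under its basis elements are triangular for the Bruhat order. So it equals this multilinear part. The map of the corollary is thus the multilinear part of $\Delta_n:\sA_{d,d}\to B^n_d$. By Theorem~\ref{thm:FFT} and Proposition~\ref{prop:initial}, it is bijective for $d<\beta(e,n+1)$, and onto for all $d$ if $n<e$.

Now let $d=\beta(e,n+1)$. By Proposition~\ref{prop:initial}, $I^n_d\dg d$ has a simple left subcomodule $L$. By \eqref{eq:largest} and Proposition~\ref{prop:strict}, the nonzero parts of its largest weight $\lambda$ are the numbers $\min(i,e)$ with $1\leqslant i\leqslant n+1$. Consecutive parts of $\lambda$ differ by at most $1$, so $\lambda$ is restricted. A simple $\sG_d$-comodule whose highest weight is a restricted partition of $d$ has $(1^d)$ as a weight \cite[Sections~4.3--4.4]{Donkin98}. So $(1^d)$ is a weight of $L$. The coefficients of $L$ lie in the subbicomodule $I^n_d$, which therefore contains a nonzero multilinear element.

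Hence injectivity fails for this $d$, and for all larger $d$ because $\mathrm{HC}_d(q)\subset\mathrm{HC}_{d+1}(q)$. If $n\geqslant e$, then $d<D$, and the target has dimension at least $2^dd!$ by semicontinuity. So surjectivity fails as well.
\end{proof}

\begin{remark}
For $q=1$ in odd characteristic $p$ we have $e=p$. So the FFT for $\mathrm{Q}(n)$ holds for all $r$ and $s$ exactly when $p>n$. For $q\in\mathbb{C}^\times$, it holds for all $r$ and $s$ unless $q^4$ is a root of unity of order between $2$ and $n$. The smallest failure has $q^4=-1$, $n=2$ and $r=s=3$, with a new invariant in degree $5$. We do not determine a full set of generators in the range $e\leqslant n<\min(r,s)$.
\end{remark}

\end{document}
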